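\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Singular 3-webs with holomorphic Chern connection\\ on compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{abstract}
\noindent We describe the singular 3-webs on compact K\"ahler surfaces that satisfy two conditions:

1) the cubic form defining the web has no zeros,

2) the Chern connection is holomorphic everywhere.\\
Such a web is hexagonal and has an infinitesimal symmetry at every point. Its triple points are isolated and of Coxeter type $A_3$, $B_3$ or $H_3$, and the surface satisfies $2c_1^2=5c_2$. Up to finite unramified coverings and small deformations, these webs correspond to a class of coverings of the projective plane branched over the dual of a cubic. We construct examples with arbitrarily large $c_2$. They also yield smooth projective $F$-manifolds locally modelled on the Frobenius manifold $A_3$.
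\end{abstract}

\section{Introduction}

In this paper a 3-web on a complex surface $Y$ is given, in local coordinates, by a cubic equation
\begin{equation}\label{binary}
K_3\,dy^3+K_2\,dy^2dx+K_1\,dy\,dx^2+K_0\,dx^3=0,
\end{equation}
whose holomorphic coefficients have no common zero and whose roots are distinct at a general point. A point is {\bf regular}, {\bf double} or {\bf triple} according to the largest multiplicity of a root. The double and triple points form the {\bf discriminant curve} $\Delta$. The basic invariant of the web is its Chern connection, which usually has poles on $\Delta$. The web is {\bf hexagonal} if this connection is flat, that is, if near regular points the web is equivalent to three families of parallel lines \cite{Be}.

Agafonov \cite{Ac} classified the hexagonal web germs that have a holomorphic Chern connection and an infinitesimal symmetry. His list consists of eight types. The class comes from the associativity equations: each generically semisimple Frobenius 3-fold induces such a web on the surfaces transverse to its unity field \cite{Aw}. We ask how these germs can be assembled on a compact surface.

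\begin{example}{\rm
Three linear foliations on a complex torus form a web with trivial Chern connection and no singular points. More generally, let $dx$ be a nonzero holomorphic form on an elliptic curve $E$, and let $q$ be a nonzero holomorphic quadratic differential on a compact curve $C$. On $E\times C$, the fibres $E\times\{c\}$ and the solutions of $dx^2=q$ form a web with trivial Chern connection. The zeros of $q$ give curves of double points.}
\end{example}

\begin{example}\label{exA}{\rm
Let $u_1,u_2,u_3$ be the critical values of $z^4+xz^2+yz$. The three foliations $u_i-u_j={\rm const}$ are the solutions of
$$4p^3+2xp+y=0,\qquad p=dy/dx.$$
This is the web of the Frobenius manifold $A_3$. Its Chern connection is trivial and the origin is an isolated triple point. It is not evident that this germ can occur on a compact surface without creating poles of the connection, or zeros of the cubic form, somewhere else.}
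\end{example}

\noindent Our aim is {\it to describe the 3-webs with holomorphic Chern connection on compact K\"ahler surfaces.} We assume neither hexagonality nor the existence of symmetries. The results are as follows.
\begin{enumerate}
\item The web is hexagonal and has an infinitesimal symmetry at every point. Only the first four of the eight types of \cite{Ac} can occur (Theorems \ref{flat} and \ref{forms}).
\item If the web has $n_A,n_B,n_H$ triple points of types $A_3,B_3,H_3$, then
$$c_2(Y)=\tfrac13(n_A+3n_B+8n_H),\qquad c_1^2(Y)=\tfrac52\,c_2(Y)$$
(Theorem \ref{chern}). Without triple points, $Y$ is a torus quotient or an elliptic surface. With triple points, its canonical bundle is ample (Theorem \ref{dichotomy}).
\item After a finite unramified covering and a small deformation, the web comes from a covering of $\mathbb P^2$ branched over the dual of a cubic, of prescribed form over the nine cusps. Every such covering carries a web of our class (Theorem \ref{classification}).
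\item There are projective surfaces with such a web and with arbitrarily many triple points of type $A_3$ (Theorem \ref{existence}).
\end{enumerate}
The slope $5/2$ arises because the three types of triple points contribute to $c_1^2$ and $c_2$ in the same ratio. The third result reduces the classification to permutation representations of one group; it does not enumerate them. We do not know whether the types $B_3$ and $H_3$ actually occur on a compact surface.

The results have a formulation without webs. By Theorem \ref{flat}, our cubic forms are the nowhere vanishing, generically non-degenerate sections of $S^3\Omega^1_Y\otimes K_Y^{-1}$, up to a flat twist. The quadratic case is known. A non-degenerate section of $S^2\Omega^1_Y\otimes K_Y^{-1}$ splits the tangent bundle, forces $c_1^2=2c_2$, and leads to quotients of products of curves (Beauville \cite{Bea}, Catanese and Franciosi \cite{CF}). In the cubic case the slope is again fixed. The surfaces of general type that appear are not locally symmetric, since their slope is neither $2$ nor $3$.

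Webs without singular points on compact surfaces are classified in \cite{Li}. Closed symmetric differentials of degree two were studied by Bogomolov and de Oliveira \cite{BO}. Deducing flatness from holomorphy on a compact surface is an idea used by Mar\'{\i}n and Pereira \cite{MP}. The local list of isolated triple points is not new: it is contained in \cite{Ac}, and its relation to Coxeter groups goes back to Givental \cite{Gi} and Hertling \cite{He}. We include a short derivation. The construction of examples combines Kodaira's method of varying the branch points of a covering \cite{Ko}, the Lyashko--Looijenga maps \cite{Lo}, and symplectic transvections over $\mathbb F_2$, familiar from singularity theory \cite{Ja}.

All surfaces are connected unless stated otherwise. Standard facts on compact surfaces are taken from \cite{BHPV}.

\section{Chern connection on a compact surface}

Globally, the left side of (\ref{binary}) is a nowhere vanishing section $F$ of $S^3\Omega^1_Y\otimes N$, where $N$ is a line bundle. Let $K$ be the canonical bundle and put $L=K\otimes N$. Near any point we can choose coordinates and a frame of $N$ so that
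$$F=\theta_1\theta_2\theta_3,\qquad \theta_i=dy-p_i\,dx,$$
where the $p_i$ are the roots of a monic cubic with holomorphic coefficients. As in \cite{Be,Ac}, put
$$\sigma_1=(p_2-p_3)\theta_1,\qquad \sigma_2=(p_3-p_1)\theta_2,\qquad \sigma_3=(p_1-p_2)\theta_3 .$$
In the frame $dy\wedge dx$ of $K$, the form $\sigma_1$ represents $(\theta_2\wedge\theta_3)\otimes\theta_1$. Hence the $\sigma_i$ are 1-forms with values in $L$, and they depend only on the numbering of the roots. They sum to zero, vanish at triple points, and satisfy
\begin{equation}\label{recover}
F=\frac{\sigma_1\sigma_2\sigma_3}{\sigma_1\wedge\sigma_2}.
\end{equation}
We also use the forms $\lambda_i$ defined by
$$\sigma_1=\lambda_2-\lambda_3,\qquad\sigma_2=\lambda_3-\lambda_1,\qquad\lambda_1+\lambda_2+\lambda_3=0 .$$
Renumbering the roots permutes the $\lambda_i$. We regard $\Delta$ as the divisor of the section $(\sigma_1\wedge\sigma_2)^2$ of $K^2\otimes L^4$.

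Outside $\Delta$ there is a unique form $\gamma$ with $d\sigma_i=\gamma\wedge\sigma_i$ for all $i$. The {\bf Chern connection} is the meromorphic connection $d-\gamma$ on $L$. Its holomorphy does not depend on the local frame.

From now on $Y$ is compact and K\"ahler. Consider the ordered triples of distinct web directions, take an irreducible component of their closure in the triple fibre product of $\mathbb P(TY)$, and resolve its singularities. We obtain a compact K\"ahler surface $Z$ with a generically finite map $\pi:Z\to Y$. On $Z$ the $\sigma_i$ are single-valued holomorphic forms with values in $\pi^*L$.

\begin{theorem}\label{flat}
The Chern connection is holomorphic on $Y$ if and only if $c_1(L)=0$ in $H^2(Y,\mathbb R)$. In this case the web is hexagonal and the holonomy group of the connection is finite.
\end{theorem}
{\it Proof:} A line bundle with a holomorphic connection on a compact K\"ahler manifold has $c_1=0$. Conversely, if $c_1(L)=0$, then $L$ has a flat unitary holomorphic connection $\nabla$. By Stokes' theorem
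$$\int_Z\nabla\sigma_i\wedge\overline{\nabla\sigma_i}=0,$$
so $\nabla\sigma_i=0$. By the uniqueness of $\gamma$, the Chern connection equals $\nabla$. It is therefore holomorphic, flat and unitary.

Let $\mathbb L$ be the corresponding local system on $Z$. Since $\pi_1(Z)$ maps onto a subgroup of finite index in $\pi_1(Y)$, it suffices to show that $\mathbb L$ has finite order. The form $\sigma_1$ is harmonic, so $H^1(Z,\mathbb L)\neq0$. By a theorem of Beauville, Simpson and Campana, in the form proved in \cite{Dz}, a rank one local system with $H^1\ne0$ on a compact K\"ahler manifold either has finite order or is pulled back from the orbifold base of a fibration $f:Z\to C$ onto a curve.

In the second case, over the set $C^\circ$ of regular values we have $\mathbb L=f^*\mathbb L'$. The classes of $\sigma_i$ on the fibres form a flat section of $R^1f_*\mathbb C\otimes\mathbb L'$. As $\sigma_1\wedge\sigma_2\not\equiv0$, one of these sections is nonzero. So the dual of $\mathbb L'$ is a rank one subsystem of $R^1f_*\mathbb C$. A rank one subsystem of a polarizable integral variation of Hodge structure on an algebraic curve has finite order \cite[4.2.8]{De}. Since $\pi_1(f^{-1}C^\circ)$ maps onto $\pi_1(Z)$, the system $\mathbb L$ has finite order too. \hfill$\Box$

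\begin{definition}
A 3-web on a compact K\"ahler surface is {\bf admissible} if it satisfies the equivalent conditions of Theorem \ref{flat}.
\end{definition}

\section{Singular points and infinitesimal symmetries}

Let the web be admissible. In this section we work in flat local frames of $L$, so the forms $\sigma_i$ and $\lambda_i$ are closed. A local {\bf potential} is a triple of primitives $u_i$ of the $\lambda_i$ such that
\begin{itemize}
\item analytic continuation permutes the $u_i$ in the same way as the roots,
\item $u_1+u_2+u_3=0$, and $u_i=u_j$ wherever $p_i=p_j$.
\end{itemize}
Near a regular point potentials exist, and $u_1,u_2$ are local coordinates.

\begin{lemma}\label{double}
Near a double point with $p_1=p_2$ there are coordinates $\xi,\eta$ and an integer $m\ge3$ such that
$$\sigma_1-\sigma_2=d\xi,\qquad \sigma_3=\eta^{m/2-1}d\eta .$$
\end{lemma}
{\it Proof:} The form $\sigma_1-\sigma_2=-3\lambda_3$ is holomorphic and closed. At the given point it equals $2(p_1-p_3)\theta_1\neq0$. Write it as $d\xi$. The form $\theta_3$ is holomorphic and independent of $\theta_1$, so it is a multiple of $d\eta$ for a second coordinate $\eta$. Then $\sigma_3=g\,d\eta$, where $g^2$ is holomorphic and vanishes at the point. Since $\sigma_3$ is closed, $g$ depends on $\eta$ only, and a change of $\eta$ gives the stated form. \hfill$\Box$

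\medskip
Thus near a double point $\Delta=(m-2)\{\eta=0\}$, and $u_3=-\xi/3$, $u_1-u_2=\frac2m\eta^{m/2}$ define a potential. The form $\lambda_3$ of the simple root has no zeros when restricted to $\Delta$.

The next lemma is the place where compactness restricts the singularities. Its second half is a version of the Camacho--Sad index argument \cite{CS}.

\begin{lemma}\label{isolated}
The triple points of an admissible web are isolated.
\end{lemma}
{\it Proof:} Suppose that an irreducible curve $\Gamma$ consists of triple points. We compute $\Gamma^2$ in two ways.

The form $\Theta=\sqrt{-1}\sum\sigma_j\wedge\bar\sigma_j$, written in unitary flat frames, is a closed semipositive $(1,1)$-form on $Z$ with $\int_Z\Theta^2>0$. It vanishes on $\pi^{-1}(\Gamma)$. The Hodge index theorem gives $(\pi^*\Gamma)^2<0$, and hence $\Gamma^2<0$.

Near a general point of $\Gamma$ choose the coordinates so that $\Gamma=\{y=0\}$. The roots are holomorphic in $x$ and $s=y^{1/6}$. The closed form $\sigma_i$ vanishes on $s=0$, so it has a primitive $U_i=s^e\phi(x,s)$ with $e\geq1$ and $\phi(x,0)\not\equiv0$. Where $\phi(x,0)\ne0$ we get
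$$p_i=-\partial_xU_i/\partial_yU_i=O(y).$$

Now take any point of $\Gamma$, any coordinates in which the equation is monic, and a reduced local equation $f$ of $\Gamma$. The function
$$q_i=(f_x+p_if_y)/f$$
is the derivative of $\log f$ with respect to $x$ along the $i$-th foliation. By the previous paragraph it is bounded near general points of $\Gamma$. So the meromorphic function $q=\frac13(q_1+q_2+q_3)$ is holomorphic. In other words, the nowhere vanishing field $\partial_x+\frac13(p_1+p_2+p_3)\partial_y$ is tangent to $\Gamma$. Hence $\Gamma$ is smooth, $x$ is a coordinate on it, and on $\Gamma$ all the $p_i$ equal its slope.

It follows that the holomorphic form $q\,dx|_\Gamma$ does not depend on the coordinates, and that replacing $f$ by $hf$ adds $d\log h|_\Gamma$ to it. These forms define a holomorphic connection on $\mathcal O(\Gamma)|_\Gamma$. Thus $\Gamma^2=0$, a contradiction. \hfill$\Box$

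\medskip
Lemmas \ref{double} and \ref{isolated} have a consequence that we use twice:
\begin{equation}\label{nocurve}
\mbox{\it on no curve germ in $Y$ do all the $\lambda_i$ restrict to zero.}
\end{equation}

\begin{lemma}\label{euler}
Near a triple point there is a potential vanishing at the point. The equations $\lambda_i(X)=u_i$ define a holomorphic symmetry $X$ of the web. In suitable coordinates $X=w_x\,x\partial_x+w_y\,y\partial_y$ with $w_x,w_y>0$.
\end{lemma}
{\it Proof:} The roots become holomorphic on a normal surface germ which is a Galois covering of $(Y,0)$. On its resolution, the closed holomorphic forms $\lambda_i$ vanish along the fibre over $0$. A neighbourhood retracts to this connected fibre, so the $\lambda_i$ have unique primitives $u_i$ vanishing on it. By uniqueness, the $u_i$ sum to zero and are permuted together with the roots. On a branch of $\Delta$ where $p_i=p_j$, the difference $u_i-u_j$ is constant and tends to zero at $0$. Thus $u=(u_1,u_2,u_3)$ is a potential.

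The field $X$ is single-valued and holomorphic outside $\Delta$. Near a double point it equals $(\xi+{\rm const})\partial_\xi+\frac2m\eta\partial_\eta$. By Hartogs' theorem it is holomorphic at $0$ as well. The flow $\exp(tX)$ multiplies the $u_i$ by $e^t$. So it preserves the web and fixes the isolated triple point.

By (\ref{nocurve}), the point $0$ is an isolated zero of $u$. Hence $u$ is a finite map germ to ${\rm Sym}^3\mathbb C$, and the components of $\{\sum|u_i|^2<\varepsilon\}$ containing $0$ form a basis of neighbourhoods. They are mapped into themselves by $\exp(tX)$ for ${\rm Re}\,t\le0$. The map $\exp(2\pi\sqrt{-1}X)$ preserves the fibres of $u$, so it has finite order. Therefore $\sqrt{-1}X$ generates a circle action, which is linear in suitable coordinates by Cartan's theorem. The weights are positive because $\exp(tX)$ contracts the neighbourhood to $0$ as $t\to-\infty$. \hfill$\Box$

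\begin{theorem}\label{forms}
At each singular point, an admissible web is equivalent to one of the following:
$$
\begin{array}{ll}
I_2(m): & y^{m-2}p^3-p=0,\quad m\ge3,\\[2pt]
A_3: & p^3+2xp+y=0,\\[2pt]
B_3: & p^3+(y-\frac23x^2)p-\frac23xy+\frac4{27}x^3=0,\\[2pt]
H_3: & p^3+(4xy-\frac{16}9x^4)p+y^2-\frac{32}9x^3y+\frac{64}{81}x^6=0.
\end{array}
$$
In particular, it has an infinitesimal symmetry at every point.
\end{theorem}
{\it Proof:} At double points use Lemma \ref{double} and formula (\ref{recover}). At a triple point use the coordinates of Lemma \ref{euler}. By (\ref{recover}), $F$ is weighted homogeneous. Its value at $0$ is the cube of an eigencovector of $X$, which we may take to be $dy$. The coefficient of $dy^3$ is homogeneous and nonzero at $0$, hence constant.

The other three coefficients have weights $w,2w,3w$, where $w=w_y-w_x$. They vanish at $0$, but not all identically, so $0<w<w_y$. The coefficient of $p^2$ therefore depends on $x$ alone, and a homogeneous substitution $y\to y+cx^k$ removes it. We arrive at
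$$p^3+Ap+B=0,\qquad A=a(x)y+b(x),$$
where $a$ and $b$ are monomials or zero.

Up to a constant factor, $\lambda_i=p_i\,dy+(p_i^2+\frac23A)\,dx$. Differentiating the cubic equation, we find that these forms are closed exactly when
$$A_x=2B_y,\qquad 3B_x=-2AA_y .$$
These equations determine $B$ from $A$, since $B(0)=0$. Their compatibility condition is $a''=0$, $b''=-\frac43a^2$. Hence $A$ is one of
$$\alpha x,\qquad \alpha y-\tfrac23\alpha^2x^2,\qquad \alpha xy-\tfrac19\alpha^2x^4,$$
with $\alpha\ne0$. Rescaling $y$ gives the three forms. \hfill$\Box$

\medskip
\noindent{\bf Remark.} These are the forms 1)--4) of \cite{Ac}. The forms 5)--8) have a curve of triple points, so they do not occur in an admissible web.

\section{Chern numbers}

\begin{theorem}\label{chern}
Let an admissible web on $Y$ have $n_A,n_B,n_H$ points of types $A_3,B_3,H_3$. Then
$$c_2(Y)=\tfrac13(n_A+3n_B+8n_H),\qquad c_1^2(Y)=\tfrac56(n_A+3n_B+8n_H).$$
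In particular, $2c_1^2(Y)=5c_2(Y)$.
\end{theorem}
{\it Proof:} The local data used below are collected in the Appendix.

{\it $\bullet$ Second Chern number.} Contraction with $F$ is a bundle map $TY\to S^2\Omega^1_Y\otimes N$. It drops rank exactly at the triple points. For the equation $p^3+Ap+B=0$ its matrix has rows $(3,0,A)$ and $(0,2A,3B)$, so the maximal minors generate the ideal $(A,B)$. For the three types this ideal has colength $1$, $3$ and $8$. Since $c_1(N)=c_1(Y)$, the Thom--Porteous formula \cite[Theorem 14.4]{Fu} gives
$$n_A+3n_B+8n_H=\left[\frac{c(S^2\Omega^1_Y\otimes N)}{c(TY)}\right]_2=\left[\frac{1-c_1^2+4c_2}{1+c_1+c_2}\right]_2=3c_2 .$$

{\it $\bullet$ First Chern number.} Write $\Delta=\sum(m_C-2)C$, where $C$ runs over the irreducible components. As $L$ is numerically trivial,
\begin{equation}\label{canonical}
K\equiv\sum_C\left(\frac{m_C}2-1\right)C .
\end{equation}
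The components are smooth and pairwise disjoint outside the triple points. At a triple point, different branches have different values of $m$, so they lie on different components.

The form $\lambda_3$ of the simple root restricts to a holomorphic $L$-valued form on the normalization of $C$. It has no zeros at double points. At a triple point $P$ it is weighted homogeneous of weight $h$, and the branch has a parameter $s$ of weight $1$. So it is a nonzero multiple of $s^{h-1}ds$. The adjunction formula and (\ref{canonical}) give
$$K\cdot C+C^2=\sum_{P\in C}\alpha_P,\qquad K\cdot C=\left(\frac{m_C}2-1\right)C^2+\sum_{P\in C}\beta_P .$$
Here the sums run over triple points,
$$\alpha_P=h-1+2\delta_P(C),\qquad \beta_P=\sum_{C'\ne C}\left(\frac{m_{C'}}2-1\right)(C\cdot C')_P,$$
and $\delta_P$ is the delta invariant. Solving these two equations, we obtain
\begin{equation}\label{local}
C^2=\sum_{P\in C}\frac{2(\alpha_P-\beta_P)}{m_C},\qquad K\cdot C=\sum_{P\in C}\left(\alpha_P-\frac{2(\alpha_P-\beta_P)}{m_C}\right).
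\end{equation}
Finally, $K^2=\sum(\frac{m_C}2-1)\,K\cdot C$. By the second table of the Appendix, points of types $A_3,B_3,H_3$ contribute respectively
$$\tfrac12\cdot\tfrac53=\tfrac56,\qquad \tfrac12\cdot2+\tfrac32=\tfrac56\cdot3,\qquad \tfrac12\cdot\tfrac{13}3+\tfrac32\cdot3=\tfrac56\cdot8 .$$
\hfill$\Box$

\begin{theorem}\label{dichotomy}
Let $Y$ carry an admissible web.
\begin{enumerate}
\item If $\Delta$ is empty, then a finite unramified covering of $Y$ is a torus with three linear foliations.
\item If $\Delta$ is not empty and there are no triple points, then $Y$ is a minimal properly elliptic surface with $c_2=0$. On a finite unramified covering, the elliptic fibration is one of the web foliations, and the web has a nowhere vanishing global infinitesimal symmetry.
\item If there is a triple point, then $K$ is ample and $Y$ has positive signature $c_2(Y)/6$.
\end{enumerate}
\end{theorem}
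{\it Proof:} By Theorem \ref{flat}, we may pass to a finite unramified covering on which $L$ is trivial as a flat bundle.

In the first case the roots become single-valued on a further covering. Then $\lambda_1,\lambda_2$ are closed and everywhere independent, so the surface is a torus and the web is linear.

In the second case, (\ref{local}) gives $C^2=K\cdot C=0$ for each component $C$ of $\Delta$. By (\ref{canonical}), $K$ is nef and not numerically trivial, and $K^2=0$. Hence $Y$ is minimal properly elliptic, and each $C$ is the support of a fibre. The function $(u_1-u_2)^2$ is single-valued and holomorphic near $C$, so it is constant on the nearby fibres. The fibration is therefore a web foliation, and it corresponds to the simple root along every component of $\Delta$. Give it the number $3$. The equations $\lambda_1(v)=\lambda_2(v)=1$ define a global field $v$, which is a multiple of $\partial_\xi$ near $\Delta$. It has no zeros and preserves the $\lambda_i$.

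In the third case $K^2>0$ by Theorem \ref{chern}. All the summands of $K\cdot C$ in (\ref{local}) are positive, so $K$ is nef by (\ref{canonical}). To prove ampleness it remains to exclude rational curves. The elementary symmetric functions of the $\lambda_i$ are holomorphic symmetric differentials, so they vanish on every rational curve. This contradicts (\ref{nocurve}). The signature is $(c_1^2-2c_2)/3=c_2/6$. \hfill$\Box$

\section{Coverings of the projective plane}

Let $E=\mathbb C/\Lambda$, where $\Lambda=\mathbb Z+\sqrt{-1}\,\mathbb Z$. The unordered triples $\{u_1,u_2,u_3\}\subset E$ with zero sum form a projective plane $\mathbb P^2$. The triples with a repeated point form an irreducible curve $\check E$, the dual of the cubic $E$. Its singular points are the nine cusps $\{t,t,t\}$ with $3t=0$.

Take the regular web germ, or one of the germs of Theorem \ref{forms}, with the potential vanishing at the origin. This potential is a finite map from $(\mathbb C^2,0)$ to the unordered triples in $\mathbb C$ with zero sum. We call it a {\bf model map}. Constant factors in the potential are immaterial, because they are absorbed by the flow of a scaling symmetry.

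\begin{definition}
A {\bf Coxeter covering} is a finite surjective map $Y\to\mathbb P^2$ from a normal surface, unramified outside $\check E$, whose germ at each point over a cusp $\{t,t,t\}$ is a model map shifted by $t$.
\end{definition}

By the Grauert--Remmert extension theorem \cite{GR}, this is a combinatorial notion. A Coxeter covering is the same as a finite transitive $\pi_1(\mathbb P^2\setminus\check E)$-set on which the local fundamental group of each cusp has only model orbits. For the regular germ and the types $I_2(m),A_3,B_3,H_3$, these orbits have $6,\ 3m,\ 16,\ 27,\ 50$ elements.

\begin{theorem}\label{classification}
The source of a Coxeter covering is a smooth projective surface, and the foliations $u_i-u_j={\rm const}$ form an admissible web on it. Conversely, every admissible web has a finite unramified covering with arbitrarily small deformations of this kind.
\end{theorem}
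{\it Proof:} Let $Y\to\mathbb P^2$ be a Coxeter covering. Then $Y$ is projective, and it is smooth over the cusps and outside $\check E$. Over a smooth point of $\check E$ the covering is locally cyclic. So $Y$ is smooth there, and $(u_1-u_2)^2=\eta^m$ for a local coordinate $\eta$. Each component of the preimage of $\check E$ contains a point over a cusp, and the model maps show that $m\ge2$. Put $\lambda_i=du_i$. Formula (\ref{recover}) then defines a holomorphic section of $S^3\Omega^1_Y\otimes K^{-1}$ without zeros: locally it gives the regular web or a web of Theorem \ref{forms}. This web is admissible.

Conversely, take an admissible web and pass to a covering on which $L$ is trivial as a flat bundle. Let $\mathcal S\subset\mathbb P(TY)$ be the surface of web directions. A local potential is a continuous function on the part of $\mathcal S$ over an open set of $Y$. Two potentials differ by a section of the sheaf $\mathcal A$ of locally constant functions on $\mathcal S$ with zero trace over $Y$.

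A section $c=(c_1,c_2,c_3)$ of $\mathcal A$ defines a field $v_c$ by $\lambda_i(v_c)=c_i$. This field is holomorphic. Indeed, near a double point $c_1=c_2$ and $v_c$ is a multiple of $\partial_\xi$, while near a triple point $c=0$. The fields $v_c$ commute and preserve the $\lambda_i$. The time-one flow of $v_c$ adds $c$ to a potential.

Cover $Y$ by finitely many small open sets $U_\alpha$ carrying potentials $u^\alpha$. Choose them so that the preimages in $\mathcal S$ of their intersections have finitely many components; coordinate balls will do. The space $\mathcal Z$ of \v Cech 1-cocycles with values in $\mathcal A$ is then finite-dimensional, and it is defined by linear equations with integer coefficients. It contains the cocycle $b_{\alpha\beta}=u^\alpha-u^\beta$.

For small $c\in\mathcal Z$, the time-one flows of the fields $v_{c_{\alpha\beta}}$ satisfy the cocycle condition, because the fields commute. Shrink the $U_\alpha$ slightly and reglue them by these flows. We obtain a holomorphic family of compact surfaces $Y_c$ with webs, such that $Y_0=Y$. On $Y_c$ the potentials $u^\alpha$ differ by $b-c$.

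There are arbitrarily small $c$ for which all the values of $b-c$ lie in $\mathbb Q+\sqrt{-1}\,\mathbb Q$. Multiplying the $\lambda_i$ by an integer, we may assume that these values lie in $\Lambda$. The potentials then define a holomorphic map $Y_c\to\mathbb P^2$. It is finite, since the model maps are finite. Only regular points of the web lie over the complement of $\check E$, so the map is unramified there. At a point over a cusp, subtracting from the potential its value at the point gives the model map of that point. Thus $Y_c\to\mathbb P^2$ is a Coxeter covering. \hfill$\Box$

\medskip
\noindent{\bf Remark.} The second half of the proof follows the argument by which square-tiled surfaces are shown to be dense among translation surfaces.

\section{Webs with triple points}

We now construct Coxeter coverings that contain the germ $A_3$. The fibre over a triple $D\subset E$ will be a finite set of representations of $\pi_1(E\setminus D)$. The difficulty is to control what happens at {\it every} collision of the three points. We achieve this by making the three local monodromies linearly independent.

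\subsection{Lyashko--Looijenga maps}

Let ${\bf n}$ be one of the partitions $(4)$, $(3,2)$, $(2,2,2)$. Let $P_{\bf n}\cong\mathbb C^3$ be the space of tuples of polynomials $z^n+c_2z^{n-2}+\dots+c_n$, with one polynomial for each part $n$ of ${\bf n}$. Such a tuple has three critical values, counted with multiplicity. This defines a map
$$LL:P_{\bf n}\to{\rm Sym}^3\mathbb C .$$
We use the following classical facts \cite{Lo}, \cite[Chapter 5]{LZ}. The map $LL$ is finite, and it is unramified over triples of distinct points. Its fibre over such a triple is the set of factorizations of a fixed permutation of cycle type ${\bf n}$ into three transpositions. The braid group acts on the fibre by the Hurwitz moves
$$(r_j,r_{j+1})\mapsto(r_jr_{j+1}r_j^{-1},\ r_j).$$
This action is transitive, since $P_{\bf n}$ is connected.

On the surface $u_1+u_2+u_3=0$, the germ of $LL$ at the origin is a model map. For ${\bf n}=(4)$ it has type $A_3$, by Example \ref{exA}. For $(3,2)$ it has type $I_2(3)$, and for $(2,2,2)$ it is the regular one.

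\subsection{A finite affine group}

Let $V=\mathbb F_2^6$ with a symplectic form $\langle\,,\rangle$, and let $\nu$ be the order of ${\rm Sp}(V)$. Fix a prime $\ell$ not dividing $\nu$. Let $\mathbb F$ be a finite field of characteristic $2$ that contains the group $\mu$ of $\ell$-th roots of unity. Put $W=V\otimes_{\mathbb F_2}\mathbb F^3$, and let $G$ be the group of affine maps
$$x\mapsto\zeta\,g(x)+x_0,\qquad \zeta\in\mu,\quad g\in{\rm Sp}(V),\quad x_0\in W .$$
The {\bf multiplier} $\zeta$ defines a homomorphism $G\to\mu$. Each nonzero linear form $\varphi:\mathbb F^3\to\mathbb F$ gives a quotient $W\to V\otimes\mathbb F$ on which $G$ acts. The eigenvalues of $g$ are $\nu$-th roots of unity. Hence an element with $\zeta\ne1$ has exactly one fixed point in $W$, and exactly one in each of these quotients.

For $w=(v,t)$ with $0\ne v\in V$ and $t\in\mathbb F^3$, define the {\bf reflection}
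$$r_w(x)=x+v\otimes(\langle v,x\rangle+t).$$
It is an involution, and it determines $w$. Direct substitution gives
\begin{equation}\label{conj}
r_wr_{w'}r_w=r_{w'+\langle v,v'\rangle w},\qquad (\zeta g)\,r_{(v,t)}\,(\zeta g)^{-1}=r_{(gv,\,\zeta t)} .
\end{equation}

Fix the character $\chi:\pi_1(E)=\Lambda\to\mu$ with $\chi(1)=\zeta_0\ne1$ and $\chi(\sqrt{-1})=1$. For a triple $D$ of distinct points of $E$, let $\mathcal R(D)$ be the set of conjugacy classes of homomorphisms $\rho:\pi_1(E\setminus D)\to G$ such that:
\begin{enumerate}
\item[(i)] the multiplier of $\rho$ is induced by $\chi$,
\item[(ii)] small loops around the points of $D$ map to reflections,
\item[(iii)] for every $\varphi\ne0$, the action on $V\otimes\mathbb F$ has no fixed point.
\end{enumerate}
These conditions are invariant under isotopy of $D$. So the finite sets $\mathcal R(D)$ form an unramified covering of the space of triples of distinct points. By \cite{GR} it extends to a finite map $M\to{\rm Sym}^3E$, where $M$ is normal and projective, but possibly disconnected.

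Let $\Pi\subset E$ be a translate of the open unit square, and let $D\subset\Pi$ consist of points at different heights. Take the base point at a corner of $\Pi$. Let $a$ and $b$ be the horizontal and the vertical side. Let $a_0=a,\ a_1,\ a_2,\ a_3=bab^{-1}$ be successive horizontal loops separated by the points of $D$. The loops $r_j=a_{j-1}a_j^{-1}$ encircle these points, and $\pi_1(E\setminus D)$ has the single relation
$$r_1r_2r_3=aba^{-1}b^{-1}.$$
Conjugating $\rho$ by a translation, we may assume that $\rho(a)$ fixes $0$. We then call $\rho$ {\bf normalized}, and write $\rho(r_j)=r_{w_j}$ with $w_j=(v_j,t_j)$.

\begin{lemma}\label{basis}
A normalized $\rho$ satisfying {\rm(i)} and {\rm(ii)} satisfies {\rm(iii)} if and only if $t_1,t_2,t_3$ is a basis of $\mathbb F^3$.
\end{lemma}
{\it Proof:} In the quotient defined by $\varphi$, the only fixed point of $a$ is $0$. The loop $r_j$ fixes $0$ exactly when $\varphi(t_j)=0$. If all three loops fix $0$, then so does $bab^{-1}$. Its only fixed point is $b(0)$, so $b(0)=0$. Thus there is a common fixed point exactly when $\varphi$ annihilates $t_1,t_2,t_3$. \hfill$\Box$

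\begin{lemma}\label{orbits}
Over ${\rm Sym}^3\Pi$, the map $M\to{\rm Sym}^3E$ is a disjoint union of restrictions of the three maps $LL$. The component through $\rho$ has type $(4)$ if at least two of the three numbers $\langle v_j,v_k\rangle$, $j<k$, are nonzero.
\end{lemma}
{\it Proof:} Braids in $\Pi$ fix $a$ and $b$, and act on the $r_j$ by Hurwitz moves. By (\ref{conj}), a generator acts by
$$(w_j,w_{j+1})\mapsto(w_{j+1}+\langle v_j,v_{j+1}\rangle w_j,\ w_j).$$
So every braid replaces the triple $(w_j)$ by its transform under some matrix $\beta\in GL_3(\mathbb F_2)$.

Suppose that the new homomorphism is conjugate to the old one. Both are normalized, so the conjugating map is linear, say $\zeta g$. By (\ref{conj}), $\sum_k\beta_{jk}t_k=\zeta t_j$ for all $j$. By Lemma \ref{basis}, $\beta$ is the scalar matrix $\zeta$, and hence $\beta=1$. The braid orbit of the class of $\rho$ is therefore isomorphic to the orbit of the triple $(w_j)$. The $w_j$ are linearly independent over $\mathbb F_2$, so this orbit depends only on the numbers $\langle v_j,v_k\rangle$.

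There is a forest with three numbered edges in which the edges $j$ and $k$ meet exactly when $\langle v_j,v_k\rangle=1$. If no, one, two or three of these numbers are nonzero, take respectively three disjoint edges, a path of length two and a disjoint edge, a path of length three, or a star. Associate to an edge $\{p,q\}$ the transposition $(p\,q)$, and also the vector $\varepsilon_p+\varepsilon_q$ of the $\mathbb F_2$-space with orthonormal basis indexed by the vertices. The three edge vectors are independent and have the same pairings as the $v_j$. Conjugation of transpositions corresponds to the rule $w'\mapsto w'+\langle w,w'\rangle w$.

So our orbit is isomorphic to the Hurwitz orbit of these three transpositions. Their product has cycle type $(2,2,2)$, $(3,2)$, $(4)$ or $(4)$ in the four cases. The two coverings thus agree over the triples of distinct points of $\Pi$. By the uniqueness of the normal extension, they agree over ${\rm Sym}^3\Pi$. \hfill$\Box$

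\medskip
The sets ${\rm Sym}^3\Pi$ cover ${\rm Sym}^3E$. Hence $M$ is smooth. Moreover, every component of the preimage of $\mathbb P^2$ in $M$ is a Coxeter covering, whose germs over the cusps are regular or of type $I_2(3)$ or $A_3$. It remains to find a component with many germs of type $A_3$.

\begin{lemma}\label{start}
There is $\rho\in\mathcal R(D)$ with $\langle v_1,v_2\rangle=\langle v_1,v_3\rangle=1$.
\end{lemma}
{\it Proof:} We first write a transvection as a commutator in ${\rm Sp}(V)$. Let $V=U\oplus U^*$, where $U$ has the basis $e_1,e_2,e_3$. A symmetric matrix $T$ acts on $V$ by $(x,y)\mapsto(x+Ty,y)$. Its commutator with $g\in GL(U)\subset{\rm Sp}(V)$ is the transformation given by the matrix $gTg^{\top}-T$. Take
$$ge_1=e_1,\quad ge_2=e_1+e_2,\quad ge_3=e_2+e_3,\qquad T=e_2e_2^{\top}+e_1e_3^{\top}+e_3e_1^{\top}.$$
Then $gTg^{\top}-T=e_1e_1^{\top}$, which is the transvection along $e_1$.

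Put $v_1=e_1$ and $v_2=v_3=e_1^*$, and choose any basis $t_1,t_2,t_3$ of $\mathbb F^3$. Define $\rho(r_j)=r_{(v_j,t_j)}$ and $\rho(a)=\zeta_0g$. The linear part of $\rho(r_1r_2r_3)$ is the transvection $gTg^{-1}T^{-1}$. So the map $\rho(r_1r_2r_3)^{-1}\rho(a)$ has linear part $\zeta_0TgT^{-1}$. Let $x_0$ be its fixed point, and let $\rho(b)$ be the affine map with linear part $T$ that sends $0$ to $x_0$. Then $\rho(bab^{-1})$ and $\rho(r_1r_2r_3)^{-1}\rho(a)$ have the same linear part and the same fixed point, so they are equal. Thus $\rho$ is a homomorphism. It satisfies (iii) by Lemma \ref{basis}. \hfill$\Box$

\begin{theorem}\label{existence}
There are smooth projective surfaces $Y$ with arbitrarily large $c_2(Y)$ that carry a nowhere vanishing section of $S^3\Omega^1_Y\otimes K^{-1}$ defining a hexagonal web with holomorphic Chern connection. All singular points of this web have type $I_2(3)$ or $A_3$. The canonical bundle is ample, and $c_1^2(Y)=\frac52c_2(Y)$.
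\end{theorem}
{\it Proof:} Let $\Pi$ be centred at $0$, and let $D\subset\Pi$ have zero sum in $\mathbb C$. Take $\rho$ from Lemma \ref{start}. Let $Y$ be the component through $\rho$ of the preimage of $\mathbb P^2$ in $M$. By Theorems \ref{chern}, \ref{dichotomy} and \ref{classification}, it suffices to show that $n_A\ge\ell/16$.

Let $x_j$ be the fixed point of $\rho(a_j)$, and define $\tau_j\in\mathbb F^3$ by
$$\rho(r_j)(x_{j-1})=x_{j-1}+v_j\otimes\tau_j .$$
The subspace $V\otimes{\rm span}(t_1,\dots,t_{j-1})$ is invariant under $\rho(a_{j-1})$, so it contains $x_{j-1}$. Hence $\tau_j\equiv t_j$ modulo $t_1,\dots,t_{j-1}$, and all the $\tau_j$ are nonzero. Conjugating $\rho$ multiplies the three vectors $\tau_j$ by a common element of $\mu$.

Move the first point of $D$ horizontally $\nu$ times around $E$, and at the same time move the second point $\nu$ times in the opposite direction. This is a loop in $\mathbb P^2\setminus\check E$. Up to inversion, its monodromy is the product of the Dehn twists along $a_0,a_1,a_2$ with exponents $\nu,-2\nu,\nu$. A twist along $a_k$ conjugates the images of the loops above it by a power of $\rho(a_k)$. Each $\rho(a_k)^\nu$ is a homothety of ratio $\zeta=\zeta_0^{\nu}$.

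So, for $j=1,2,3$, the pair $(\rho(a_{j-1}),\rho(r_j))$ is conjugated by a homothety of ratio $\zeta$, $\zeta^{-1}$, $1$ respectively. The vectors $v_j$ do not change, while $(\tau_1,\tau_2,\tau_3)$ becomes $(\zeta\tau_1,\zeta^{-1}\tau_2,\tau_3)$. Since $\zeta$ has order $\ell$, iterating the loop gives $\ell$ distinct points of $Y$ over $D$.

By Lemma \ref{orbits}, each of these points lies on a component of type $(4)$ over ${\rm Sym}^3\Pi$. Such a component has degree $16$. Contracting $D$ to $\{0,0,0\}$ joins the point, within $Y$, to the point of type $A_3$ of its component. Hence $n_A\ge\ell/16$. \hfill$\Box$

\section{Concluding remarks}

\subsection{Compact $F$-manifolds}
An $F$-manifold carries the multiplication and the unity of a Frobenius manifold, but need not have a metric \cite{He}. The standard example is the base of the versal deformation of a singularity, with the critical values as canonical coordinates.

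\begin{corollary}
There are smooth projective 3-folds with an $F$-manifold structure that is everywhere locally isomorphic to that of the Frobenius manifold $A_3$, and has points with tangent algebra $\mathbb C[z]/(z^3)$. They have no global Frobenius metric.
\end{corollary}
{\it Proof:} Take the component of $M$ containing the surface $Y$ of Theorem \ref{existence}. The multiplication with idempotents $\partial/\partial u_i$ is defined on a dense open set. By Lemma \ref{orbits} it is locally the standard multiplication of $A_3$, $A_2\times A_1$ or $A_1^3$. The last two occur at points of $A_3$. A non-degenerate holomorphic metric would make $K_M^2$ trivial. But $Y$ is a component of a smooth fibre of the sum map $M\to E$, so $K_M|_Y=K_Y$ is ample. \hfill$\Box$

\subsection{The types $B_3$ and $H_3$}
The existence of admissible webs with points of these types remains open. The two types cannot occur together. Indeed, by (\ref{local}) there would then be components of $\Delta$ with $m=4$ and $m=5$, both of positive self-intersection. They would be disjoint, contrary to the Hodge index theorem. Also, Noether's formula shows that $n_A+3n_B+8n_H$ is divisible by $72$.

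\subsection{Generalization}
Lemma \ref{orbits} uses the fact that every graph on three vertices is the intersection graph of the edges of a forest. This fails for a cycle on four vertices. We do not know whether the Frobenius manifolds $A_n$ with $n\geq4$ have compact analogues of the same kind.

\section{Appendix: tables of local invariants}

The first table lists, for each type of triple point, the weights of $x$ and $y$, the weight $h=2w_y-w_x$ of the forms $\lambda_i$, and the discriminant up to a constant factor. The colength of $(A,B)$ equals $6(w_y-w_x)^2/(w_xw_y)$ by the weighted B\'ezout formula.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $(w_x,w_y)$ & $h$ & $4A^3+27B^2$ & colength of $(A,B)$\\
\hline
$A_3$ & $(2,3)$ & $4$ & $32x^3+27y^2$ & $1$\\
$B_3$ & $(1,2)$ & $3$ & $(x^2-3y)(2x^2+3y)^2$ & $3$\\
$H_3$ & $(1,3)$ & $5$ & $(8x^3-27y)(8x^3+9y)^3$ & $8$\\
\hline
\end{tabular}
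\end{center}

The branch of type $A_3$ is a cusp, with $\delta_P=1$. The other branches are smooth. They meet with multiplicity $2$ for $B_3$ and $3$ for $H_3$. The second table gives the resulting summands in (\ref{local}).

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $m$ & $\alpha_P$ & $\beta_P$ & summand of $C^2$ & summand of $K\cdot C$\\
\hline
$A_3$ & $3$ & $5$ & $0$ & $10/3$ & $5/3$\\
\hline
$B_3$ & $3$ & $2$ & $2$ & $0$ & $2$\\
      & $4$ & $2$ & $1$ & $1/2$ & $3/2$\\
\hline
$H_3$ & $3$ & $4$ & $9/2$ & $-1/3$ & $13/3$\\
      & $5$ & $4$ & $3/2$ & $1$ & $3$\\
\hline
\end{tabular}
\end{center}

\end{document}
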